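\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\tikzset{vtx/.style={inner sep=1.7pt, outer sep=0pt, circle, fill}}
\tikzset{rededge/.style={red, line width=1.2pt, dashed}}
\tikzset{greenedge/.style={green!70!black, line width=1.4pt, densely dotted}}
\tikzset{blueedge/.style={blue, line width=1.2pt}}

\title{Short proofs for properly colored $K_4$'s and rainbow cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balogh, Bradshaw, Garcia and Lidick\'y showed that $R$ red, $G$ green and $B$ blue edges span at most $\frac14(RGB)^{2/3}$ properly colored $K_4$'s, and that only balanced blowups attain this bound. We prove the whole theorem in about a page. For the inequality we trim their count. For the extremal graphs we replace their structural analysis by one observation: the vertices that can be substituted into a suitable $K_4$ span a blowup so large that no edge is left over.

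We also give a short elementary proof of their bound on the number of copies of a fixed rainbow $K_k$, originally obtained with flag algebras, and we deduce their uniqueness theorem for rainbow triangles in a few lines.
\end{abstract}

\section{Introduction}

How many copies of a given graph can be formed with a prescribed number of edges? For cliques, the answer comes from the theorem of Kruskal~\cite{Kruskal} and Katona~\cite{Katona}. In 1981, Alon~\cite{Alon} found the order of magnitude for every graph, and in 1998, Friedgut and Kahn~\cite{FK} did the same for hypergraphs. Sharp constants are known in far fewer cases.

A colored form of the question arose in the work of Yu and Zhao~\cite{YZ} on multijoints. There, the number of edges of each color is prescribed, and one counts rainbow triangles. Chao and Yu settled this problem with two entropy proofs~\cite{CY1,CY2}. Throughout, graphs are finite and simple, and each edge has exactly one color.

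\begin{theorem}[Chao and Yu~\cite{CY1}]\label{thm:triangle}
The number $T$ of rainbow triangles formed by $R$ red, $G$ green and $B$ blue edges satisfies $T^2\le 2RGB$.
\end{theorem}

Call a red, green and blue $K_4$ \emph{proper} if its three color classes are its three perfect matchings. A \emph{balanced blowup} of it replaces the vertices by independent sets of a common size $t$, and each edge by a complete bipartite graph of the same color. This graph has $2t^2$ edges of each color, $4t^3$ rainbow triangles and $t^4$ proper $K_4$'s, so it attains the bound of Theorem~\ref{thm:triangle}. When the number of vertices is prescribed instead, iterating the blowup is asymptotically optimal for rainbow triangles~\cite{BHLPVY}.

\section{New Proofs}

Our main purpose is to simplify the proof of the following theorem.

\begin{theorem}[Balogh, Bradshaw, Garcia and Lidick\'y~\cite{BBGL}]\label{thm:K4}
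If a graph $\Gamma$ consists of $R$ red, $G$ green and $B$ blue edges, then the number $K$ of its proper $K_4$'s satisfies
\[
4K\ \le\ \min\{RG,\,GB,\,RB\}\ \le\ (RGB)^{2/3}.
\]
When $4K=(RGB)^{2/3}>0$, deleting the isolated vertices of $\Gamma$ leaves a balanced blowup of a proper $K_4$.
\end{theorem}

In~\cite{BBGL}, the inequality is proved by flag algebras, by counting and by entropy, and we know of no other earlier proof. The counting proof is already short. We keep its idea, an injection into pairs of edges, and claim no credit for it. We decode the injection without cases, and we use $2ab\le a^2+b^2$ at each edge, as in the sum-of-squares remark of~\cite{BBGL}.

The real saving is in the description of the extremal graphs, which is the longer part of the elementary proof in~\cite{BBGL}. That proof first uses edge deletion to show that every nonisolated vertex meets all three colors. It then uses surjectivity of the injection to join any two edges of different colors by an edge of the third color. Next it deduces connectivity, and then regularity in each color. Finally, a separate lemma classifies the graphs with these properties. Our proof needs none of these steps. It uses instead the tightness of the most trivial estimate in the count, the first inequality in~\eqref{eq:local} below, which exhibits the blowup directly. The device of choosing one $K_4$ by averaging and sorting the other vertices according to it is familiar from inducibility problems; see~\cite{BHLPVY}.

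The second theorem of~\cite{BBGL} concerns cliques in which all edges have different colors.

\begin{theorem}[\cite{BBGL}]\label{thm:Kk}
For $k\ge4$, fix a coloring $F$ of $K_k$ that uses each of the colors $1,\dots,\binom k2$ once. If a graph $\Gamma$ has $C_i$ edges of color $i$ for each $i$, then the number $K$ of its copies of $F$ satisfies $K^{k-1}\le\prod_i C_i$.
\end{theorem}

The original proof is an induction on $k$ that uses a H\"older inequality for flag algebras and a limit of blowups. We cover $F$ by disjoint edges and at most one triangle, in the manner of Alon~\cite{Alon}. The sharp constant comes from the fact that fixing one edge of a copy orients the edges of the triangle.

Lastly, the following result has its own proof in~\cite{BBGL}. We obtain it as a corollary of Theorem~\ref{thm:K4}.

\begin{theorem}[\cite{BBGL}]\label{thm:unique}
Apart from isolated vertices, the only graphs with $T^2=2RGB>0$ are the balanced blowups of a proper $K_4$.
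\end{theorem}

Section~\ref{sec:K4} contains the complete proof of Theorem~\ref{thm:K4} and uses no outside result. Theorem~\ref{thm:Kk} is proved in Section~\ref{sec:Kk}, and rainbow triangles are treated in Section~\ref{sec:K3}. We close with two remarks in Section~\ref{sec:remarks}.

\section{Proof of Theorem~\ref{thm:K4}}\label{sec:K4}

\subsection{Counting proof}

The vertices that form a rainbow triangle with an edge $e=uv$ fall into two disjoint sets $X_e$ and $Y_e$, according to the color of their edge to $u$. We call these sets the \emph{sides} of $e$. The set $e\cup\{x,y\}$ spans a proper $K_4$ exactly when $x$ and $y$ lie on opposite sides of $e$ and $xy$ is an edge of the same color as $e$; see Figure~\ref{fig:sides}(a). Hence the number $q(e)$ of proper $K_4$'s containing $e$ satisfies
\begin{equation}\label{eq:local}
2q(e)\ \le\ 2|X_e||Y_e|\ \le\ |X_e|^2+|Y_e|^2 .
\end{equation}

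\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\node[vtx,label=above:$u$] (u) at (0,0.7) {};
\node[vtx,label=below:$v$] (v) at (0,-0.7) {};
\node[vtx,label=left:$x$] (x) at (-1.4,0) {};
\node[vtx,label=right:$y$] (y) at (1.4,0) {};
\draw[rededge] (u)--(v) (x)--(y);
\draw[blueedge] (u)--(x) (v)--(y);
\draw[greenedge] (v)--(x) (u)--(y);
\node at (0,-1.7) {(a)};
\begin{scope}[xshift=6.5cm]
\node[vtx,label=above:$u$] (uu) at (0,0.7) {};
\node[vtx,label=below:$v$] (vv) at (0,-0.7) {};
\node[vtx,label=left:$x$] (xx) at (-1.6,0.7) {};
\node[vtx,label=left:$y$] (yy) at (-1.6,-0.7) {};
\draw[rededge] (uu)--(vv);
\draw[blueedge] (uu)--(xx) (uu)--(yy);
\draw[greenedge] (vv)--(xx) (vv)--(yy);
\node at (-0.8,-1.7) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two vertices (a) on opposite sides and (b) on the same side of a red edge $uv$. Red edges are dashed, green edges are dotted and blue edges are solid.}\label{fig:sides}
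\end{figure}

Every proper $K_4$ has two red edges. Summing~\eqref{eq:local} therefore gives the first inequality in
\begin{equation}\label{eq:global}
4K\ =\ \sum_{e\text{ red}}2q(e)\ \le\ \sum_{e\text{ red}}\bigl(|X_e|^2+|Y_e|^2\bigr)\ \le\ GB .
\end{equation}
For the second, note that the last sum counts the triples $(e,x,y)$ in which $e$ is red and $x,y$ are on the same side of $e$, possibly with $x=y$. Write $e=uv$ so that $ux,uy$ are blue and $vx,vy$ are green, as in Figure~\ref{fig:sides}(b), and \emph{record} the blue edge $b=\{u,x\}$ and the green edge $g=\{v,y\}$. The record determines the triple, because $u$ is the only vertex of $b$ with no green neighbor in $g$, and $v$ is the only red neighbor of $u$ in $g$. This proves~\eqref{eq:global}.

Permuting the colors gives $4K\le\min\{RG,GB,RB\}$, and this minimum is at most the geometric mean $(RGB)^{2/3}$.

\subsection{Proof of uniqueness}

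Suppose that $4K=(RGB)^{2/3}>0$. Then $RG=GB=RB=4K$, so each color has the same number $m$ of edges, and $4K=m^2$. As~\eqref{eq:global} is tight for all three colors, so is~\eqref{eq:local} for every edge $e$. In other words:
\begin{itemize}
\item[$(*)$] The two sides of any edge $e$ have equal size, and they are completely joined in the color of $e$.
\end{itemize}

The average of $q(e)$ over the red edges is $2K/m=m/2$. So we can choose a proper $K_4$ on a set $Q=\{v_1,v_2,v_3,v_4\}$ with $q(v_1v_2)\ge m/2$. Let $V_i$ consist of the vertices that can be substituted for $v_i$:
\[
V_i=\bigl\{w : (Q\setminus\{v_i\})\cup\{w\}\text{ spans a proper }K_4\bigr\}.
\]
Let $i\ne j$, and let $e$ be the edge $Q\setminus\{v_i,v_j\}$. It has the color of $v_iv_j$, and $v_i,v_j$ lie on opposite sides of it. By $(*)$, the set $e\cup\{v_j,w\}$ spans a proper $K_4$ if and only if $w$ is on the side opposite to $v_j$, and the same holds with $v_i$ in place of $v_j$. Thus \emph{$V_i$ and $V_j$ are the two sides of $e$}. In particular they are disjoint, and by $(*)$ they have equal size and are completely joined in the color of $v_iv_j$.

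So $V_1,\dots,V_4$ are the parts of a balanced blowup of a proper $K_4$ that is a subgraph of $\Gamma$. In each color, this subgraph has $2|V_3||V_4|=2q(v_1v_2)\ge m$ edges. It therefore contains every edge of $\Gamma$. \qed

\section{Proof of Theorem~\ref{thm:Kk}}\label{sec:Kk}

We use the following classical inequality.

\begin{lemma}[Loomis and Whitney~\cite{LW}]\label{lem:LW}
Let $A$ be a finite set of ordered triples, and let $A_{ij}$ be its projection onto the coordinates $i$ and $j$. Then $|A|^2\le|A_{12}||A_{13}||A_{23}|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Kk}]
We may assume that $K>0$. Number the vertices of $F$ by $1,\dots,k$, give the name $ij$ to the color of the edge $ij$, and write $C_{ij}$ for the number of edges of that color in $\Gamma$. A copy of $F$ is determined by its vertex set, and hence by any of its perfect matchings. For even $k$, this gives
\begin{equation}\label{eq:even}
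K\ \le\ C_{12}C_{34}\cdots C_{k-1,k}.
\end{equation}

For odd $k\ge5$, we claim that
\begin{equation}\label{eq:odd}
K\ \le\ \sqrt{C_{12}C_{13}C_{23}}\cdot C_{45}C_{67}\cdots C_{k-1,k}.
\end{equation}
Fix one edge of $\Gamma$ in each of the $(k-3)/2$ colors that appear outside the square root, and let $e$ be the one of color $45$. Let $A$ be the set of triples $(x_1,x_2,x_3)$ that complete these edges to a copy of $F$, with $x_i$ in the role of $i$. For $i\in\{1,2,3\}$, the vertex $x_i$ lies in the set $W_i$ of vertices joined to the two ends of $e$ in the colors $i4$ and $i5$, in either order. Since $F$ is rainbow, $W_1,W_2,W_3$ are disjoint. Each pair in $A_{ij}$ is an edge of color $ij$ directed from $W_i$ to $W_j$, so $|A_{ij}|\le C_{ij}$. Lemma~\ref{lem:LW} gives $|A|\le\sqrt{C_{12}C_{13}C_{23}}$, and summing over the choices of the fixed edges proves~\eqref{eq:odd}.

In both~\eqref{eq:even} and~\eqref{eq:odd}, the exponents add up to $k/2$. Take the geometric mean of the bound over all $k!$ numberings of the vertices of $F$. By symmetry, every color receives the exponent $\frac k2\big/\binom k2=\frac1{k-1}$, as required.
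\end{proof}

\section{Proofs of Theorems~\ref{thm:triangle} and~\ref{thm:unique}}\label{sec:K3}

Theorem~\ref{thm:triangle} follows from~\eqref{eq:global} and the Cauchy--Schwarz inequality, exactly as in~\cite{BBGL}:
\begin{equation}\label{eq:triangle}
T^2=\Bigl(\sum_{e\text{ red}}\bigl(|X_e|+|Y_e|\bigr)\Bigr)^2\ \le\ 2R\sum_{e\text{ red}}\bigl(|X_e|^2+|Y_e|^2\bigr)\ \le\ 2RGB.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $T^2=2RGB>0$. Equality in~\eqref{eq:triangle} shows that $|X_e|=|Y_e|$ for every red edge $e$, and that every pair of a blue edge and a green edge is the record of some triple. The two edges recorded for $(e,x,y)$ meet only when $x=y$, and then their other ends form the red edge $e$. Hence every path with one blue and one green edge is closed by a red edge.

Two vertices on opposite sides of a red edge are the ends of such a path, so they are joined in red. Thus~\eqref{eq:local} is tight for all red edges, and~\eqref{eq:global} becomes $4K=GB$. By symmetry, $4K=RG=RB$ as well. So $4K=(RGB)^{2/3}>0$, and Theorem~\ref{thm:K4} applies.
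\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

It is tempting to prove Theorem~\ref{thm:K4} in the same way as~\eqref{eq:even}. A proper $K_4$ is determined by its red matching, so $K\le\binom R2$, and one would like to improve this to $K\le R^2/4$. No such improvement is possible. Take two disjoint green cliques on $R$ vertices each, join them by a red perfect matching, and color the remaining pairs blue. Then any two red edges span a proper $K_4$. This explains why two different colors appear on the right of~\eqref{eq:global}.

The proof of~\eqref{eq:odd} also shows why Theorem~\ref{thm:Kk} requires $k\ge4$. When $k=3$, there is no edge outside the triangle to separate the roles of its vertices. An edge of $\Gamma$ can then be used in both directions, as happens in a proper $K_4$, and the constant rises from $1$ to the $2$ of Theorem~\ref{thm:triangle}.

\begin{thebibliography}{10}

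\bibitem{Alon}
N.~Alon.
On the number of subgraphs of prescribed type of graphs with a given number of edges.
\emph{Israel J. Math.}, 38:116--130, 1981.

\bibitem{BBGL}
J.~Balogh, P.~Bradshaw, R.~I. Garcia, and B.~Lidick\'y.
Density of rainbow triangles and properly colored $K_4$'s.
arXiv:2511.21061, 2025.

\bibitem{BHLPVY}
J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec, and M.~Young.
Rainbow triangles in three-colored graphs.
\emph{J. Combin. Theory Ser. B}, 126:83--113, 2017.

\bibitem{CY1}
T.-W. Chao and H.-H.~H. Yu.
Kruskal--Katona-type problems via the entropy method.
\emph{J. Combin. Theory Ser. B}, 169:480--506, 2024.

\bibitem{CY2}
T.-W. Chao and H.-H.~H. Yu.
A purely entropic approach to the rainbow triangle problem.
arXiv:2407.14084, 2024.

\bibitem{FK}
E.~Friedgut and J.~Kahn.
On the number of copies of one hypergraph in another.
\emph{Israel J. Math.}, 105:251--256, 1998.

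\bibitem{Katona}
G.~O.~H. Katona.
A theorem of finite sets.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{Kruskal}
J.~B. Kruskal.
The number of simplices in a complex.
In \emph{Mathematical Optimization Techniques}, pages 251--278. University of California Press, 1963.

\bibitem{LW}
L.~H. Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem{YZ}
H.-H.~H. Yu and Y.~Zhao.
Joints tightened.
\emph{Amer. J. Math.}, 145:569--583, 2023.

\end{thebibliography}

\end{document}
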